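\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of the Kim--Roush theorems on Kapranov rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Roush that recognizing two-valued tropical matrices of Kapranov rank 3 over an infinite field is equivalent to solving Diophantine equations over that field. One polynomial-time construction, the same for all infinite fields, yields both NP-hardness and the reduction from Hilbert's tenth problem over the rationals. We also prove, by counting monomials, their theorem that matrices of tropical rank 3 have unbounded Kapranov rank.
\end{abstract}

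\maketitle

\section{Introduction}

A matrix of power series gives a matrix over the tropical semiring when each entry is replaced by its order. Develin, Santos, and Sturmfels \cite{DSS} studied how much of the notion of rank survives this passage. We need two of their ranks. As in their paper, tropical matrices have real entries.

\begin{definition}
A square matrix $M=(m_{ij})$ is \emph{nonsingular} if exactly one permutation $\pi$ minimizes $\sum_i m_{i\pi(i)}$. The \emph{tropical rank} of a matrix is the greatest size of a nonsingular square submatrix.
\end{definition}

Given a field $F$, let $K$ be the field of series $\sum c_\alpha t^\alpha$ with coefficients in $F$, real exponents, and well-ordered support. The \emph{order} of a nonzero series is its least exponent.

\begin{definition}
A \emph{lift} of $M$ is a matrix over $K$ whose $(i,j)$ entry has order $m_{ij}$ for all $i,j$. The \emph{Kapranov rank} of $M$ over $F$ is the least rank of a lift. Equivalently, it is the least dimension of a linear space over $K$ whose tropicalization contains the rows of $M$.
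\end{definition}

Kim and Roush \cite{KR} proved two theorems about these ranks. We reprove them as Theorems \ref{gap} and \ref{main}.

The first says that tropical rank does not bound Kapranov rank. Their proof uses the Hall--K\"onig theorem and three cases for the tropical rank, and the Bieri--Groves theorem for the Kapranov rank. A short argument with transcendence degree, given by Shitov \cite[Section 4]{Shi} for other matrices, can replace Bieri--Groves. We keep the examples of \cite{KR}, but need no matching theory, cases, or dimension theory. Our lower bound is an elementary form of the same parameter count, and applies to explicit integer matrices. It uses the method of Shoup and Smolensky \cite{SS}, which was applied to matrix factorizations in \cite{Lok,KV}.

The second theorem concerns complexity, and here the simplification is greater. Arithmetic has been encoded by points and lines since von Staudt; see \cite{Stu} for the connection with Hilbert's tenth problem. The difficulty is that a matrix must specify every incidence and nonincidence, although the solution being encoded is unknown. For undecidability, Kim and Roush try all possibilities. For NP-hardness they introduce generic coefficients, prescribe the order of all operations, examine the possible coincidences, and then specialize the coefficients.

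We instead make all values distinct and then put the figures for the different equations in general position. This plan goes back to Mn\"ev \cite{Mn} and Shor \cite{Sho}. The closest version is that of E.~J.~Kim, de Mesmay, and Miltzow \cite{KMM}, who work over the reals and obtain distinct values by passing through strict inequalities. Arbitrary infinite fields are covered by the universality theorems for schemes \cite{Laf,LV,Car}, and masking the unknowns by a free parameter is an idea from \cite{Laf,Car}. Our contribution is a short way to carry out the plan. One substitution and one telescoping sum give distinct values over every infinite field, and each equation then needs just one quadrangle. The only results quoted in the proofs are the NP-completeness of satisfiability and the PSPACE bound for polynomial systems, which serve the same purposes as in \cite{KR}.

\section{Kapranov rank of incidence matrices}

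Over an infinite field, finitely many nonzero polynomials can be made simultaneously nonzero by a choice of the variables. We call this a \emph{general choice}.

Kapranov rank is unchanged by adding a constant to a row or column (multiply that row or column of a lift by a power of $t$). It is also unchanged by multiplying the matrix by $c>0$ (substitute $t^c$ for $t$). So any two-valued matrix can be replaced by a $(0,1)$-matrix with a $0$ in every row and column. We call such a matrix \emph{reduced}. Part (a) below is the criterion of \cite{KR}; see also \cite[Section 7]{DSS}.

\begin{proposition}\label{vectors}
Let $F$ be infinite and let $M$ be reduced.

\textup{(a)} $M$ has Kapranov rank at most $r$ if and only if there are vectors $p_i,\ell_j\in F^r$ such that $p_i\cdot\ell_j=0$ exactly when $m_{ij}=1$.

\textup{(b)} $M$ has Kapranov rank at most $2$ if and only if any two columns with a $1$ in a common row are equal.
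\end{proposition}

\begin{proof}
(a) If the minors of size $r+1$ of a lift vanish, so do those of its matrix of constant terms. That matrix is zero exactly where $m_{ij}=1$, and factoring it gives the vectors. Conversely, such vectors are nonzero because $M$ is reduced. Choose $v\in F^r$ with $v\cdot\ell_j\ne0$ for all $j$. The entries $(p_i+tv)\cdot\ell_j$ form a lift of rank at most $r$.

(b) Nonzero vectors in $F^2$ orthogonal to the same nonzero vector are proportional, which gives necessity. Conversely, choose $\lambda_j\in F$ which agree exactly for equal columns. Put $\kappa_i=\lambda_j$ if $m_{ij}=1$, and take $\kappa_i$ different from all $\lambda_j$ if row $i$ has no $1$. Apply (a) with $p_i=(1,-\kappa_i)$ and $\ell_j=(\lambda_j,1)$.
\end{proof}

Thus a reduced matrix has Kapranov rank at most 3 exactly when it has a \emph{realization}: points and lines in the projective plane over $F$, indexed by the rows and columns, which are incident exactly where $m_{ij}=1$.

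The next proof uses the acyclic graph that appears in \cite[Proposition 4.3]{DSS} and \cite{KR} when the minimum diagonal sum is zero. That assumption turns out to be unnecessary.

\begin{proposition}\label{trop}
A nonnegative matrix with no positive $2\times2$ submatrix has tropical rank at most $3$.
\end{proposition}

\begin{proof}
Suppose there is a nonsingular submatrix of size at least 4, and permute its columns so that the identity is the minimizing permutation. Draw an arc $i\to j$ for each zero in a position $(i,j)$ with $i\ne j$. There is no directed cycle, since the corresponding cyclic permutation would replace some diagonal entries by zeros and so would not increase the sum. Hence we can number the indices so that every arc leads to a smaller index. All entries above the diagonal are now positive, including the four in rows $1,2$ and columns $3,4$. This is a contradiction.
\end{proof}

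\begin{lemma}\label{count}
Let $M$ be an $n\times n$ matrix of Kapranov rank $r$ over any field $F$, and let $E$ be a set of positions with $d\ge1$ in each row and column. Suppose $N\ge2$ is an integer such that the $N^{nd}$ sums
\begin{equation}\label{sums}
\sum_{(i,j)\in E}k_{ij}m_{ij},\qquad k_{ij}\in\{0,1,\dots,N-1\},
\end{equation}
are distinct. Then $N^d\le(dN)^{2r}$.
\end{lemma}

\begin{proof}
Write a lift of rank $r$ as $(p_i\cdot\ell_j)$ with $p_i,\ell_j\in K^r$. The products $\prod_E(p_i\cdot\ell_j)^{k_{ij}}$ have the distinct orders \eqref{sums}, so they are linearly independent over $F$. Expand them in the $2nr$ coordinates of the vectors. Each coordinate occurs in only $d$ of the inner products, so its exponent is always less than $dN$. The products therefore lie in the $F$-span of $(dN)^{2nr}$ monomials, and $N^{nd}\le(dN)^{2nr}$.
\end{proof}

\begin{theorem}\label{gap}
Replace the ones in the incidence matrix of a projective plane of order $q$ by positive weights. The resulting matrix has tropical rank $3$. For all weights outside a finite union of hyperplanes, its Kapranov rank over every field is at least $(q+1)/2$. In particular, Kapranov rank is unbounded on matrices of tropical rank $3$.
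\end{theorem}

\begin{proof}
Two points lie on only one line, so Proposition \ref{trop} applies. Take distinct lines $L_2,L_3$ meeting at $P_1$, another point $P_2$ on $L_3$, a point $P_3$ off $L_3$, and a line $L_1$ missing $P_1$. Their $3\times3$ submatrix is zero on the diagonal and positive above it, hence nonsingular. So the tropical rank is 3.

Let $E$ be the set of incidences, $d=q+1$, and $N=d^d$. The sums \eqref{sums} are distinct outside finitely many hyperplanes, for example when the weights are distinct powers of $N$. Lemma \ref{count} gives $2r\ge d^2/(d+1)>d-1$, so $2r\ge d$. Finally, $q$ can be any prime power.
\end{proof}

For unboundedness alone, $N=2$ and the weights $1,2,4,8,\dots$ suffice.

\section{Systems of Diophantine equations}

A \emph{Diophantine system} is a finite system of polynomial equations with integer coefficients. The undecidability of such systems over the rationals is a hypothesis in \cite{KR}. A proof of it is given in a recent preprint of OpenAI \cite{OAI}; our arguments do not depend on that work.

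A \emph{basic system} consists of a finite set $S$ of symbols, namely $0$, $1$, and some unknowns, and a nonempty list of equations $a+b=c$ or $ab=c$ with $a,b,c\in S$. It is \emph{proper} if $0$ occurs in no equation and $1$ occurs in no equation $ab=c$. A solution is \emph{injective} if all symbols, including $0$ and $1$, have different values.

\begin{lemma}\label{distinct}
From a Diophantine system $\Sigma$ one can compute in polynomial time a proper basic system $\Sigma'$ with the following properties over every infinite field $F$. If $\Sigma'$ has a solution, so does $\Sigma$. If $\Sigma$ has a solution, then $\Sigma'$ has an injective solution.
\end{lemma}

\begin{proof}
By naming intermediate results, we may assume that $\Sigma$ is basic, with unknowns $x_1,\dots,x_n$ and $n\ge1$. (Coefficients and exponents written in binary are handled by doubling and squaring.) Substitute
\[
x_i=y_i+z_i+w_i .
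\]
Each equation expands to $\pm\mu_1\pm\dots\pm\mu_k=0$, where $k\le12$ and the $\mu_j$ are monomials of degree $0$, $1$, or $2$ in the new unknowns. Discard it if $k=0$. Otherwise take fresh unknowns $u_1,\dots,u_k$, used for this equation only, and rewrite it as
\begin{equation}\label{chain}
u_1\pm\mu_1+u_2\pm\mu_2+\dots+u_k\pm\mu_k-u_1-\dots-u_{k-1}=u_k .
\end{equation}

To form $\Sigma'$, name each quadratic monomial in the $y_i,z_i,w_i$ by one new unknown, defined by an equation $ab=c$. Next name the partial sums of the left side of \eqref{chain}, read from left to right. The first is named $u_1$, the last is named $u_k$, and each of the others gets a new unknown. Record a step from a partial sum $\sigma$ to the next one $\sigma'$ as $\sigma+\tau=\sigma'$ if the term $\tau$ is added, and as $\sigma'+\tau=\sigma$ if it is subtracted. This system is proper, and any solution of it gives a solution $x_i=y_i+z_i+w_i$ of $\Sigma$.

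Now let $(\xi_i)$ solve $\Sigma$. Treat the $y_i$, the $z_i$, and all the $u$'s as independent indeterminates, and put $w_i=\xi_i-y_i-z_i$. Every symbol becomes a polynomial over $F$, and the equations of $\Sigma'$ hold identically. If these polynomials are distinct, a general choice of the indeterminates gives an injective solution.

The symbols involving no $u$ are $0$ and the monomials. They are distinct by unique factorization, since the $3n$ polynomials $y_i,z_i,w_i$ have degree one and no two are proportional. Every other symbol belongs to a single equation \eqref{chain}, and the set of $u$'s occurring in it has the form
\[
\{u_j\},\qquad\{u_1,\dots,u_j\},\qquad\text{or}\qquad\{u_j,\dots,u_k\}.
\]
Two different symbols have the same set only when they are the partial sums just before and just after a term $\pm\mu_j$. These differ because $\mu_j\ne0$.
\end{proof}

We represent field elements by slopes. Let $A,B,C,D$ be points of $F^2$, no three collinear, with $AC$ vertical. Write $[XY]$ for the slope of $XY$. Then
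\begin{align}
[AB]+[CD]&=[BC]+[DA]&&\text{if $BD$ is vertical},\label{add}\\
[AB]\,[CD]&=[BC]\,[DA]&&\text{if $BD$ is horizontal}.\label{mul}
\end{align}
Indeed, after a translation $A=(0,\alpha)$ and $C=(0,\gamma)$. In the first case $B=(h,\beta)$, $D=(h,\delta)$, and both sides equal $(\beta+\delta-\alpha-\gamma)/h$. In the second we may take $B=(\beta,0)$, $D=(\delta,0)$, and both sides equal $\alpha\gamma/(\beta\delta)$. These are cases of the classical relation among the six sides of a complete quadrangle, which underlies von Staudt's constructions \cite{RG}.

Given a proper basic system, define a $(0,1)$-matrix $M$ as follows. Take a row $P_s$ for each $s\in S\cup\{\infty\}$, and a column $L$ whose ones are in exactly these rows. For each equation take four new rows $A,B,C,D$, called vertices, and six new columns, called sides, with these labels:
\[
\begin{array}{c|cccccc}
 &AB&BC&CD&DA&AC&BD\\ \hline
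a+b=c&a&0&b&c&\infty&\infty\\
ab=c&a&1&b&c&\infty&0
\end{array}
\]
A column $XY$ with label $s$ has ones in rows $X$, $Y$, $P_s$ and zeros elsewhere. The matrix $M$ is reduced.

\begin{lemma}\label{geometry}
Let $F$ be infinite. If $M$ has a realization, the system has a solution. If the system has an injective solution, $M$ has a realization.
\end{lemma}

\begin{proof}
Take a realization. A side labeled $\infty$ shows that $P_s\ne P_\infty$ for $s\in S$, and a side labeled $0$ shows that $P_0\ne P_1$. Choose coordinates in which $L$ is the line at infinity and $P_\infty,P_0,P_1$ are the directions of slope $\infty,0,1$. Give each $s\in S$ the slope of $P_s$ as its value. The zeros of $M$ ensure that the four vertices for an equation lie off $L$ with no three collinear. The equation now follows from \eqref{add} or \eqref{mul}.

Conversely, take an injective solution and identify symbols with their values. Let $L$ be the line at infinity and $P_s$ its point of slope $s$. These points are distinct. Choose the vertices for each equation as follows:
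\[
\begin{array}{c|cccc}
 &A&B&C&D\\ \hline
a+b=c&(0,0)&(1,a)&(0,a)&(1,c)\\
ab=c&(0,c)&(-b,0)&(0,b)&(-1,0)
\end{array}
\]
By properness and injectivity, $a,b\ne0$ in the first row and $a,b\notin\{0,1\}$ in the second. So $A,C$ are distinct points of one line, $B,D$ are distinct points of another, and none of them lies on both lines. Thus no three are collinear. The sides have the slopes given by their labels, so each contains the required two vertices of its own quadrangle and the required $P_s$, and no others of these points.

It remains to keep the vertices of each quadrangle off the sides of the others. Translate the quadrangle of equation $e$ by a vector $v_e\in F^2$; this changes no slope. (The same device is used in \cite[Section 3.4]{Roy}.) An incidence between a vertex of $e$ and a side of $e'\ne e$ is an equation of degree one in $v_e-v_{e'}$. A general choice of the vectors avoids all such incidences.
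\end{proof}

\begin{theorem}\label{main}
Let $F$ be an infinite field. Deciding whether a two-valued tropical matrix has Kapranov rank $3$ over $F$ is equivalent, under polynomial-time many-one reductions, to deciding whether a Diophantine system has a solution in $F$. The same holds for Kapranov rank at most $3$.

Computing the Kapranov rank of a square $(0,1)$-matrix over $F$ is NP-hard, and can be done in polynomial space if $F$ is algebraically closed. If Diophantine systems over the rationals are undecidable, so is Kapranov rank over the rationals.
\end{theorem}

\begin{proof}
Given $\Sigma$, form $\Sigma'$ and its matrix $M$, in polynomial time. By Lemmas \ref{distinct} and \ref{geometry}, $\Sigma$ is solvable if and only if $M$ has a realization, that is, Kapranov rank at most 3. Two sides $AB$, $AC$ are unequal columns with a $1$ in row $A$, so the rank is at least 3 by Proposition \ref{vectors}(b). Repeating rows or columns makes $M$ square without changing its Kapranov rank.

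In the other direction, replace a given two-valued matrix by a reduced one. By Proposition \ref{vectors}(a), its Kapranov rank is at most $r$ if and only if the system
\begin{equation}\label{back}
p_i\cdot\ell_j=0\quad(m_{ij}=1),\qquad s_{ij}\,(p_i\cdot\ell_j)=1\quad(m_{ij}=0)
\end{equation}
has a solution with $p_i,\ell_j\in F^r$ and $s_{ij}\in F$. Take $r=3$. For rank exactly 3, first apply the test in Proposition \ref{vectors}(b), and output the equation $0=1$ instead if the rank is at most 2. This proves the equivalences, and with them the statement about the rationals.

An instance of 3-satisfiability becomes a Diophantine system if we impose $x^2=x$ for each variable and $\prod_\lambda(1-\lambda)=0$ for each clause. Here $\lambda$ runs over the literals of the clause, written as $x$ or $1-x$. This gives NP-hardness. Finally, over any fixed algebraically closed field, solvability of Diophantine systems lies in PSPACE (see \cite{Can} for characteristic zero and \cite{Ier} in general). For an $n\times n$ matrix, apply this to \eqref{back} for $r=1,\dots,n$.
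\end{proof}

Together with \cite{OAI}, the theorem shows that no algorithm recognizes the $(0,1)$-matrices of Kapranov rank 3 over the rationals.

The matrix constructed from $\Sigma$ does not depend on $F$. General choices are used only to show that a realization exists, and the reduction never has to make them. Thus for each Diophantine system there is a single $(0,1)$-matrix which has Kapranov rank 3 over exactly those infinite fields in which the system is solvable.

\begin{thebibliography}{99}

\bibitem{Can} J. Canny, \emph{Some algebraic and geometric computations in PSPACE}, Proc. 20th ACM Symposium on Theory of Computing, 1988, 460--467.

\bibitem{Car} D. Cartwright, \emph{Lifting matroid divisors on tropical curves}, Res. Math. Sci. \textbf{2} (2015); arXiv:1502.03759.

\bibitem{DSS} M. Develin, F. Santos, and B. Sturmfels, \emph{On the rank of a tropical matrix}, Combinatorial and Computational Geometry, MSRI Publ. 52, Cambridge Univ. Press, 2005, 213--242.

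\bibitem{Ier} D. Ierardi, \emph{Quantifier elimination in the theory of an algebraically-closed field}, Proc. 21st ACM Symposium on Theory of Computing, 1989, 138--147.

\bibitem{KMM} E. J. Kim, A. de Mesmay, and T. Miltzow, \emph{Representing matroids over the reals is $\exists\mathbb{R}$-complete}, Discrete Math. Theor. Comput. Sci. \textbf{26}:2 (2024); arXiv:2301.03221.

\bibitem{KR} K. H. Kim and F. W. Roush, \emph{Kapranov rank vs. tropical rank}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2487--2494.

\bibitem{KV} M. Kumar and B. L. Volk, \emph{Lower bounds for matrix factorization}, arXiv:1904.01182.

\bibitem{Laf} L. Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem{LV} S. H. Lee and R. Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, A Celebration of Algebraic Geometry, Clay Math. Proc. 18, 2013, 457--468.

\bibitem{Lok} S. V. Lokam, \emph{On the rigidity of Vandermonde matrices}, Theoret. Comput. Sci. \textbf{237} (2000), 477--483.

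\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, github.com/openai/math.

\bibitem{RG} J. Richter-Gebert, \emph{Perspectives on Projective Geometry}, Springer, 2011.

\bibitem{Roy} B. Roy, \emph{Sparse point-line incidence systems: realizability, universality, and nilpotence}, arXiv:2612.08355.

\bibitem{Shi} Ya. Shitov, \emph{A separation between tropical matrix ranks}, arXiv:1712.03071.

\bibitem{Sho} P. W. Shor, \emph{Stretchability of pseudolines is NP-hard}, Applied Geometry and Discrete Mathematics, DIMACS Ser. 4, Amer. Math. Soc., 1991, 531--554.

\bibitem{SS} V. Shoup and R. Smolensky, \emph{Lower bounds for polynomial evaluation and interpolation problems}, Comput. Complexity \textbf{6} (1996/97), 301--311.

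\bibitem{Stu} B. Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. \textbf{17} (1987), 121--124.

\end{thebibliography}

\end{document}
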